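\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dimtot}{\operatorname{dim\,tot}}

\begin{document}

\title{Characteristic cycles of direct images\\ and Radon inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem that characteristic cycles commute with
direct image by a morphism of smooth projective schemes, provided the direct image
of the singular support has the expected dimension. The inversion formula for the
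Radon transform reduces the underlying conductor formula to ruled surfaces. There,
a covering of the base and a rescaling of the fiber coordinate leave only isolated
characteristic points. No alteration or stable reduction theorem is used.
\end{abstract}

Fix a perfect field $k$ and a finite coefficient field $\Lambda$ whose
characteristic is invertible in $k$. A constructible complex $\cF$ of
$\Lambda$-modules on a smooth scheme $X$ over $k$ has a singular support
$SS\cF\subset T^*X$, due to Beilinson \cite{Be}, and a characteristic cycle
$CC\cF$, due to Saito \cite{CC}. This article contains a new proof of the main
theorem of \cite{Cond}, which computes the characteristic cycle of a direct image.

Let $f\colon X\to Y$ be a quasi-projective morphism of smooth schemes, proper on
the support of $\cF$, and suppose that $\dim f_\circ SS\cF\leqq\dim Y$. The
notation is recalled in Subsection \ref{sscc}. For projective $Y$, Theorem
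\ref{thmpush} gives the equality of cycles
\begin{equation*}
CCRf_*\cF=f_!CC\cF.\tag{\ref{eqpush}}
\end{equation*}
For a curve $Y$, projective or not, Theorem \ref{thmcond} gives the conductor
formula
\begin{equation*}
-a_yRf_*\cF=(CC\cF,df)_{T^*X,X_y}\tag{\ref{eqcond}}
\end{equation*}
at every closed point $y$. These are Theorems 2.2.5 and 2.2.3 of \cite{Cond},
with no added hypothesis.

The conductor formula was first proved for surfaces, in \cite[Theorem 6]{prop}.
The index formula shows that the differences of the two sides of (\ref{eqcond})
add up to zero over a projective curve. It is therefore enough to find a covering
of $Y$, \'etale above $y$, after which the differences at all other points
vanish. In \cite{prop} the covering comes from Epp's theorem. In \cite{Cond} the
same plan is carried out in every dimension. This requires a theorem of potential
transversality, whose proof takes up the first half of that article and rests on
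de Jong's alterations, Temkin's stable modification theorem and the
$t$-exactness of nearby cycles.

Other approaches have appeared since. Abe \cite{Ab} proves the push-forward
formula for proper morphisms in characteristic $p>0$, after inverting $p$, by
means of $\infty$-categories and nearby cycles over general bases. Yang and Zhao
\cite{YZ} prove a conductor formula with values in $\Lambda$ through
non-acyclicity classes; see also \cite{BXY}. Saito, Xiong and Yang \cite{SXY}
develop a microlocalization, identify the resulting class with that of $CC\cF$,
and deduce the geometric case of Bloch's formula \cite{Bl} for proper morphisms.
These theories dispense with projectivity, which we do not. Our aim is to derive
the theorems of \cite{Cond} directly from the basic results of \cite{Be} and
\cite{CC}, chiefly the Milnor formula, the pull-back formula and the index
formula.

We study the defect $\delta(f,\cF)=CCRf_*\cF-f_!CC\cF$. A pencil reduces its
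vanishing to the case of a projection $f\colon Y\times\bP^n\to Y$ onto a curve.
There are then two main steps.

For $n=1$, treated in Subsection \ref{ssruled}, we follow the global plan of
\cite{prop}, but we make no attempt to improve the ramification along a given bad
fiber. We replace that fiber. After a covering of $Y$, the sheaf is constant on a
small disc around a section, by Krasner's lemma. Taking this disc as the unit disc
gives another ruled surface, on which the sheaf is locally constant at all but
finitely many points of the new fiber. The Milnor formula then applies.

For $n\geqq2$, treated in Subsection \ref{ssRadon}, we use the Radon transform
$\cR$ along the fibers. The incidence variety is a $\bP^{n-1}$-bundle over both
$Y\times\bP^n$ and its dual, and induction on $n$ shows that $\cR$ multiplies the
defect by $n$. On the other hand, applying $\cR$ twice gives back $\cF$ up to
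complexes pulled back from $Y$, which have no defect. Thus
$$(n^2-1)\cdot\delta(f,\cF)=0$$
in a free abelian group.

Several ingredients are borrowed. Besides the global plan, Lemmas \ref{lmzero},
\ref{lmiso} and \ref{lmsum} are essentially \cite[Lemma 3]{prop}, and Corollary
\ref{corfin} is a variant of \cite[Lemma 2]{prop}. The passage to curves by a
pencil is modeled on \cite{Cond}. The inversion formula is Brylinski's \cite{Br}.
It is basic in \cite{Be}, and its absolute form is used to derive the index
formula, by an argument that I know as Beilinson's; see \cite[Section 7]{CC} and
\cite[Proposition 8]{prop}. The induction on the fiber dimension and the rescaling
are the contributions of this article. No result of \cite{prop} or \cite{Cond} is
used without proof.

\tableofcontents

\section{The defect of the push-forward formula}

\subsection{Preliminaries on characteristic cycles}\label{sscc}

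Schemes are separated and of finite type over $k$, and smooth schemes are
equidimensional. A {\em complex} is a bounded constructible complex of
$\Lambda$-modules, and $[\cF]$ denotes its class in the Grothendieck group.
Projective bundles are Zariski locally trivial.

Let $M\overset a\gets W\overset b\to N$ be a correspondence of smooth schemes and
let $C\subset M$ be a closed subset such that $b$ is proper on $a^{-1}(C)$. The
Gysin map of $a$ followed by the push-forward by $b$ maps $\CH_\bullet(C)$ to
$\CH_\bullet(b(a^{-1}(C)))$. For two correspondences
$M\gets W_1\to N\gets W_2\to L$, the composite map is the one defined by
$W_1\times_NW_2$, provided this scheme is smooth of dimension
$\dim W_1+\dim W_2-\dim N$. This follows from \cite[Theorem 6.2, Section 6.6]{Ful},
and we call it the {\em composition rule}.

Let $X$ be smooth and let $C\subset T^*X$ be a closed conical subset of dimension
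$\leqq\dim X$. Its intersection with the zero section $T^*_XX$ is called its base.
If $f\colon X\to Y$ is a morphism of smooth schemes, proper on the base of $C$,
the correspondence $T^*X\gets X\times_YT^*Y\to T^*Y$ sends $C$ to a closed
conical subset $f_\circ C$ and defines
$$f_!\colon\CH_{\dim X}(C)\to\CH_{\dim Y}(f_\circ C).$$
When $\dim f_\circ C\leqq\dim Y$, this is a map between groups of cycles.

A morphism $h\colon W\to X$ of smooth schemes is {\em $C$-transversal} if
$dh\colon W\times_XT^*X\to T^*W$ kills no non-zero covector in $W\times_XC$. Then
$dh$ is finite on $W\times_XC$, and the image is denoted by $h^\circ C$. We write
$$h^!\colon\CH_{\dim X}(C)\to\CH_{\dim W}(h^\circ C)$$
for $(-1)^{\dim X-\dim W}$ times the map defined by
$T^*X\gets W\times_XT^*X\to T^*W$. We call $h$ {\em properly} $C$-transversal if
in addition $\dim W\times_XC\leqq\dim W$. Smooth morphisms have this property.

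Suppose that $Y$ is a curve, and let $t$ be a local coordinate at a closed point
$y$. We write $df$ for the section $f^*dt$ of $T^*X$ near the fiber $X_y$. If
$\dim f_\circ C\leqq1$, then near $X_y$ the section $df$ meets $C$ only above
$X_y$. For $A\in Z_{\dim X}(C)$, the degree over $k(y)$ of the intersection
product is denoted by $(A,df)_{T^*X,X_y}$.

\begin{lm}\label{lmcorr}
Let $f\colon X\to Y$ and $C$ be as above.

{\rm 1.} If $g\colon Y\to Z$ is a morphism of smooth schemes and $gf$ is proper
on the base of $C$, then $(gf)_\circ C=g_\circ f_\circ C$ and $(gf)_!=g_!f_!$.

{\rm 2.} If $Y$ is a curve and $\dim f_\circ C\leqq1$, the coefficient of
$T^*_yY$ in $f_!A$ is $(A,df)_{T^*X,X_y}$.

{\rm 3.} Assume that $f$ is smooth and proper, and let $i\colon Y'\to Y$ be
$f_\circ C$-transversal. Let $f'\colon X'\to Y'$ and $i_X\colon X'\to X$ be the
base changes. Then $i_X$ is $C$-transversal,
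$f'_\circ i_X^\circ C=i^\circ f_\circ C$ and $f'_!i_X^!=i^!f_!$.
\end{lm}

\begin{proof}
1. Apply the composition rule; the fiber product is $X\times_ZT^*Z$.

2. Compose with the correspondence $T^*Y\overset{dt}\gets Y\to Y$, defined near
$y$. It sends $[T^*_yY]$ to $[y]$ and the zero section to $0$. The fiber product
is $X$, mapped to $T^*X$ by $df$.

3. Since $f$ is smooth, the sequence
$$0\to X'\times_YT^*Y\to(X'\times_XT^*X)\oplus(X'\times_{Y'}T^*Y')\to T^*X'\to0$$
is exact. In particular $\ker di_X=df(\ker di)$, which gives the transversality.
The sequence also shows that both composites in question are defined by
$T^*X\gets X'\times_YT^*Y\to T^*Y'$. The signs agree because
$\dim X-\dim X'=\dim Y-\dim Y'$.
\end{proof}

Here are the facts about $SS\cF$ and $CC\cF$ that we use.

\smallskip
(S1) The closed conical subset $SS\cF$ is purely of dimension $\dim X$, and its
base is the support of $\cF$. It lies in the zero section if $\cF$ is locally
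constant. It is the union of the singular supports of the perverse cohomology
sheaves of $\cF$. Its formation commutes with \'etale pull-back and with extension
of $k$ \cite[Theorems 1.3, 1.4, Lemma 2.1]{Be}.

(S2) We have $SSRf_*\cF\subset f_\circ SS\cF$ if $f$ is proper on the support of
$\cF$, and $SSh^*\cF\subset h^\circ SS\cF$ if $h$ is $SS\cF$-transversal
\cite[Lemma 2.2]{Be}.

(C1) The cycle $CC\cF\in Z_{\dim X}(SS\cF)$ is additive in distinguished
triangles. Its formation commutes with \'etale pull-back and with passage to an
algebraic closure of $k$. For a closed immersion $i$ of smooth schemes,
$CCi_*\cF=i_!CC\cF$ \cite[Definition 5.10, Lemmas 5.11, 5.13]{CC}.

(C2) ({\em Milnor formula}) Let $f\colon X\to Y$ be a morphism to a smooth curve.
Call $x\in X$ a {\em characteristic point} of $(f,\cF)$ if $df(x)\in SS\cF$. By
the definition of $SS\cF$, the morphism $f$ is locally acyclic relatively to $\cF$
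away from these points. At an isolated characteristic point $x$, the vanishing
cycles satisfy
$$-\dimtot\phi_x(\cF,f)=(CC\cF,df)_{T^*X,x},$$
where $\dimtot=\dim+\mathrm{Sw}$ \cite[Theorem 5.9]{CC}. In particular, for a
complex $\cG$ on $Y$, the coefficient of $T^*_yY$ in $CC\cG$ is $-a_y\cG$, where
$a_y\cG=\dimtot\phi_y(\cG,\mathrm{id})$ is the Artin conductor.

(C3) ({\em Pull-back formula}) If $h$ is properly $SS\cF$-transversal, then
$CCh^*\cF=h^!CC\cF$ \cite[Theorem 7.6]{CC}.

(C4) ({\em Index formula}) If $X$ is projective, then
$\chi(X_{\bar k},\cF)=(CC\cF,T^*_XX)_{T^*X}$ \cite[Theorem 7.13]{CC}.

\smallskip
From here until Subsection \ref{ssmain}, we assume that $k$ is algebraically
closed. Points are closed unless they are called generic.

\subsection{Formal properties of the defect}\label{ssdefect}

\begin{df}\label{dfdefect}
Let $f\colon X\to Y$ be a morphism of smooth schemes. A complex $\cF$ on $X$ is
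{\em $f$-admissible} if $f$ is proper on its support and
$\dim f_\circ SS\cF\leqq\dim Y$. Its {\em defect} is then the cycle
$$\delta(f,\cF)=CCRf_*\cF-f_!CC\cF\ \in Z_{\dim Y}(f_\circ SS\cF).$$
If $Y$ is a curve, $\delta_y(f,\cF)$ denotes the coefficient of $T^*_yY$ in it.
\end{df}

The index formula says that $\delta(f,\cF)=0$ for a projective scheme over a
point. If $Y$ is a curve, the condition on the dimension means that the
characteristic points lie in finitely many fibers. In this case (C2) and Lemma
\ref{lmcorr}.2 give
\begin{equation}\label{eqdy}
\delta_y(f,\cF)=-a_yRf_*\cF-(CC\cF,df)_{T^*X,X_y}.
\end{equation}

\begin{lm}\label{lmformal}
Let $f\colon X\to Y$ be a morphism of smooth schemes.

{\rm 1.} The defect commutes with \'etale base change on $Y$. If $f$ is proper
and $[\cF]=\sum n_j[\cF_j]$, where $\cF$ and all $\cF_j$ are $f$-admissible, then
$\delta(f,\cF)=\sum n_j\delta(f,\cF_j)$.

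{\rm 2.} Let $g\colon Y\to Z$ be a morphism of smooth schemes, and let $\cF$ be
admissible for $f$ and for $gf$. Then $Rf_*\cF$ is $g$-admissible and
\begin{equation}\label{eqcomp}
\delta(gf,\cF)=\delta(g,Rf_*\cF)+g_!\delta(f,\cF).
\end{equation}

{\rm 3.} Suppose that $f=f'i$, where $i\colon X\to X'$ is an immersion into a
smooth scheme, and that $\cF$ is $f$-admissible. Then $Ri_*\cF$ is
$f'$-admissible and $\delta(f,\cF)=\delta(f',Ri_*\cF)$.

{\rm 4.} Suppose that $f$ is a $\bP^r$-bundle, and let $\cG$ be a complex on $Y$.
Then $[Rf_*f^*\cG]=(r+1)[\cG]$, the complex $f^*\cG$ is $f$-admissible, and
$\delta(f,f^*\cG)=0$.
\end{lm}

\begin{proof}
Assertion 1 follows from (C1), and 2 from (S2) and Lemma \ref{lmcorr}.1.

3. The support of $\cF$ is proper over $Y$, hence closed in $X'$. So, locally on
$X'$, either $i$ is a closed immersion or it misses the support. Therefore $\cF$
is $i$-admissible and $\delta(i,\cF)=0$ by (C1). Now apply 2.

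4. The first equality is the projection formula. The rest is local on $Y$, so let
$X=Y\times P$ with $P=\bP^r$. By (S2) we have
$SSf^*\cG\subset SS\cG\times T^*_PP$, hence $f_\circ SSf^*\cG\subset SS\cG$. By
(C3) we have $CCf^*\cG=(-1)^rCC\cG\times[T^*_PP]$. The zero section of $T^*P$ has
self-intersection $(-1)^r(r+1)$, so $f_!CCf^*\cG=(r+1)CC\cG=CCRf_*f^*\cG$.
\end{proof}

\begin{lm}\label{lmbc}
Let $f\colon X\to Y$ be a smooth proper morphism of smooth schemes and let $\cF$
be $f$-admissible. Let $i\colon Y'\to Y$ be properly
$f_\circ SS\cF$-transversal, and let $f'\colon X'\to Y'$ and $\cF'$ be obtained by
base change. Assume that $\dim(Y'\times_YSS\cF)\leqq\dim X'$. Then $\cF'$ is
$f'$-admissible and
$$\delta(f',\cF')=i^!\delta(f,\cF).$$
\end{lm}

\begin{proof}
By Lemma \ref{lmcorr}.3 and the last assumption, $i_X\colon X'\to X$ is properly
$SS\cF$-transversal. By (S2), the set $f'_\circ SS\cF'$ lies in
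$i^\circ f_\circ SS\cF$, which has dimension $\leqq\dim Y'$. Also by (S2), the
morphism $i$ is properly $SSRf_*\cF$-transversal. Hence (C3), proper base change
and Lemma \ref{lmcorr}.3 give $CCRf'_*\cF'=i^!CCRf_*\cF$ and
$f'_!CC\cF'=f'_!i_X^!CC\cF=i^!f_!CC\cF$.
\end{proof}

\begin{lm}\label{lmzero}
Let $f\colon X\to Y$ be a smooth projective morphism to a smooth connected
scheme, and let $\cF$ be $f$-admissible. Then the zero section has coefficient
$0$ in $\delta(f,\cF)$.
\end{lm}

\begin{proof}
Over a general point $y\in Y$, the fiber of $f_\circ SS\cF$ lies in $\{0\}$ and
the fiber of $SS\cF$ has dimension $\leqq\dim X_y$. So Lemma \ref{lmbc} applies to
$i\colon y\to Y$. Up to sign, $i^!\delta(f,\cF)$ is the coefficient in question.
It vanishes by the index formula on $X_y$.
\end{proof}

\begin{lm}\label{lmiso}
Let $f\colon X\to Y$ be a proper morphism from a smooth scheme to a smooth curve,
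and let $\cF$ be $f$-admissible. If $X_y$ contains only finitely many
characteristic points, then $\delta_y(f,\cF)=0$.
\end{lm}

\begin{proof}
The nearby fibers contain no characteristic point, so those on $X_y$ are isolated.
The vanishing cycles on $X_y$ are supported at these points, and proper base
change gives $a_yRf_*\cF=\sum_x\dimtot\phi_x(\cF,f)$. Conclude by (C2) and
(\ref{eqdy}).
\end{proof}

\subsection{Pencils}\label{sspencil}

We show that each remaining coefficient of the defect is detected by a morphism to
a curve.

\begin{lm}\label{lmpencil}
Let $Y$ be a smooth connected projective scheme of dimension $m$. Let
$B\subset T^*Y$ be a closed conical subset of dimension $m$ containing the zero
section, and let $\eta\in B$ be a non-zero covector at a point $y$. Then there
exist an open neighborhood $V\subset\mathbf A^1$ of $0$, a smooth scheme $Y'$ of
dimension $m$, morphisms $Y\overset\pi\gets Y'\overset g\to V$ and a point
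$y'\in g^{-1}(0)$ with the following properties.

{\rm (1)} The morphism $g$ is projective and $\pi$ is properly $B$-transversal.

{\rm (2)} Near $y'$ the morphism $\pi$ is an open immersion. It identifies $y'$
with $y$ and $dg(y')$ with $\eta$.

{\rm (3)} The section $dg$ meets $\pi^\circ B$ only above $y'$.
\end{lm}

\begin{proof}
Let $\cL$ be the third power of a very ample invertible sheaf and put
$S=\Gamma(Y,\cL)$. The $1$-jets of a section at two distinct points can be
prescribed independently. Say that $s\in S$ is {\em bad} at $z\in Y$ if $s(z)=0$
and $ds(z)\in B$. This does not depend on a trivialization of $\cL$, since $B$ is
conical.

The bad $1$-jets form a closed subset of dimension $m$ in the bundle of $1$-jets,
which has rank $m+1$. Let $S'\subset S$ be an affine subspace that maps onto the
$1$-jets at every point of an open subset $Y^\circ$. The pairs
$(s,z)\in S'\times Y^\circ$ with $s$ bad at $z$ then form a set of dimension
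$\leqq\dim S'-1$. So a general member of $S'$ is bad nowhere on $Y^\circ$.

First take $S'=S$. We obtain a section $s_\infty$ that is nowhere bad, is non-zero
at $y$, and does not vanish identically on the base of any irreducible component
of $B$. Next take $Y^\circ=Y\setminus\{y\}$ and
$$S'=\{s\mid s(y)=0,\ d(s/s_\infty)(y)=\eta\}.$$
We obtain $s_0\in S'$ that is bad only at $y$. Since $Y$ is proper, the sections
that are bad somewhere form a closed cone, and this cone does not contain
$s_\infty$. Hence there is a neighborhood $V$ of $0$ such that
$s_0-\lambda s_\infty$ is nowhere bad for $\lambda\in V\setminus\{0\}$. Put
$$Y'=\{(z,\lambda)\in Y\times V\mid s_0(z)=\lambda s_\infty(z)\},\qquad y'=(y,0),$$
and let $\pi$ and $g$ be the projections.

Where $s_\infty\neq0$, the morphism $\pi$ is an open immersion and
$g=s_0/s_\infty$. At such a point $(z,\lambda)$, we have $dg\in B$ exactly when
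$s_0-\lambda s_\infty$ is bad at $z$, that is, when $(z,\lambda)=y'$.

Now let $(z,\lambda)\in Y'$ with $s_\infty(z)=0$. The covector
$\omega=d(s_0-\lambda s_\infty)(z)$ is not in $B$, and in particular is non-zero.
So $Y'$ is smooth of dimension $m$ at this point, with cotangent space
$(T^*_zY/k\omega)\oplus k\,d\lambda$. The kernel $k\omega$ of $d\pi$ contains no
non-zero element of $B$, and $dg=d\lambda$ is not in the image of $d\pi$.

Finally, the part of $B$ above $\{s_\infty=0\}$ has dimension $\leqq m-1$ by the
choice of $s_\infty$. Hence $\dim Y'\times_YB\leqq m$.
\end{proof}

\begin{pr}\label{prtest}
Let $f\colon X\to Y$ be a smooth projective morphism to a smooth connected
projective scheme, and let $\cF$ be $f$-admissible. Let $D\neq T^*_YY$ be an
irreducible component of $f_\circ SS\cF$ of dimension $\dim Y$, and let $c$ be its
coefficient in $\delta(f,\cF)$. Let $\eta\in D$ be a non-zero covector at a point
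$y$, lying on no other component.

Then there exist an open neighborhood $V\subset\mathbf A^1$ of $0$, a projective
morphism $h\colon X'\to V$ from a smooth scheme, and an $h$-admissible complex
$\cF'$ such that
$$\delta_0(h,\cF')=e\cdot c\qquad\text{for an integer }e>0,$$
and such that the characteristic points of $(h,\cF')$ are in bijection with
\begin{equation}\label{eqZ}
\{x\in X_y\mid df_x(\eta)\in SS\cF\}.
\end{equation}
\end{pr}

\begin{proof}
Apply Lemma \ref{lmpencil} to $B=f_\circ SS\cF\cup T^*_YY$. Let
$f'\colon X'\to Y'$ and $\cF'$ be obtained by base change along $\pi$, and put
$h=gf'$. By Lemma \ref{lmcorr}.3 and (S2), we have
$$SSRf'_*\cF'\subset f'_\circ SS\cF'\subset\pi^\circ B.$$
So $\cF'$ is $f'$-admissible by (1). By (3), the characteristic points of
$(h,\cF')$ all lie above $y'$. Thus $\cF'$ is $h$-admissible, and by (2) these
points are identified with (\ref{eqZ}).

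Again by (3), the pair $(g,Rf'_*\cF')$ has at most one characteristic point, so
$\delta_0(g,Rf'_*\cF')=0$ by Lemma \ref{lmiso}. Hence (\ref{eqcomp}), Lemma
\ref{lmcorr}.2 and (2) give
$$\delta_0(h,\cF')=(\delta(f',\cF'),dg)_{T^*Y',y'}=c\cdot(D,dg)_{T^*Y,y}.$$
The last factor is the multiplicity of an isolated point of intersection of two
subvarieties of complementary dimensions in a smooth variety. It is positive by
\cite[Proposition 7.1]{Ful}.
\end{proof}

\begin{cor}\label{corfin}
In Proposition {\rm\ref{prtest}}, if the set {\rm(\ref{eqZ})} is finite, then
$c=0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lmiso} to $(h,\cF')$.
\end{proof}

\section{Vanishing of the defect}

\subsection{Ruled surfaces}\label{ssruled}

\begin{lm}\label{lmsum}
Let $f\colon X\to Y$ be a $\bP^1$-bundle over a smooth connected projective curve,
and let $\cF$ be $f$-admissible. Then $\sum_{z\in Y}\delta_z(f,\cF)=0$.
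\end{lm}

\begin{proof}
Let $a\colon Y\to\Spec k$ be the structure morphism. By the index formula on $X$
and on $Y$, both $\delta(af,\cF)$ and $\delta(a,Rf_*\cF)$ vanish. So
$a_!\delta(f,\cF)=0$ by (\ref{eqcomp}). The zero section does not occur in
$\delta(f,\cF)$ by Lemma \ref{lmzero}, and $a_![T^*_zY]=1$.
\end{proof}

We use Krasner's lemma in the following form (cf.\ \cite[3.4]{BGR}). Let $M$ be a
complete discretely valued field and let $P\in M[T]$ be monic and separable. If
$P'$ is monic of the same degree and close enough to $P$, then
$M[T]/(P')\simeq M[T]/(P)$. Indeed, by Hensel's lemma $P'$ has a root in
$M[T]/(P)$ close to $T$, and such a root generates this algebra.

\begin{pr}\label{prruled}
Let $Y$ be a smooth connected projective curve and let
$f\colon X=Y\times\bP^1\to Y$ be the projection. Then $\delta(f,\cF)=0$ for every
$f$-admissible complex $\cF$.
\end{pr}

\begin{proof}
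By (S1) and Lemma \ref{lmformal}.1, we may assume that $\cF$ is perverse. By Lemma
\ref{lmzero}, it suffices to fix $y\in Y$ and prove that $\delta_y(f,\cF)=0$.

There is a dense open subset $U\subset X$ on which $\cF=\cG[2]$ for a locally
constant sheaf $\cG$, possibly zero. Choose a finite \'etale covering of $U$
trivializing $\cG$, and a coordinate $u$ on $\bP^1$ such that the section $u=0$
meets $U$. Put $K=k(Y)$. The local ring of $X$ at the generic point of this
section is $K[u]_{(u)}$. Since $K$ is infinite, the covering is defined over this
ring by one monic polynomial
$$P(u,T)\in K[u]_{(u)}[T]$$
such that $P(0,T)\in K[T]$ is separable. Let $\Sigma$ be the finite set of points
$z\neq y$ with $(z,0)\notin U$.

\smallskip
{\em The covering of $Y$.} There is a finite separable extension $K'$ of $K$ in
which $y$ splits completely, and such that $P(0,T)$ splits over the completion of
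$K'$ at every place above $\Sigma$. To see this, let $L_z$ be a splitting field of
$P(0,T)$ over the completion $K_z$ for $z\in\Sigma$, and put $L_y=K_y$. Let $d$ be
a common multiple of the degrees $[L_z:K_z]$. For $z\in\Sigma\cup\{y\}$, write the
product of $d/[L_z:K_z]$ copies of $L_z$ as $K_z[T]/(P_z)$ with $P_z$ monic. By
weak approximation, choose a monic $P_1\in K[T]$ of degree $d$ close to all the
$P_z$. By Krasner's lemma, any factor $K'$ of $K[T]/(P_1)$ will do.

Let $Y'\to Y$ be the corresponding covering of smooth projective curves and let
$\Sigma'$ be the inverse image of $\Sigma$.

\smallskip
{\em The rescaling.} Let $z'\in\Sigma'$ and let $s\in K'$ be a uniformizer at
$z'$. Take a new variable $v$, and let $M$ be the completion of $K'(v)$ at the
generic point of the fiber $z'\times\bP^1$ in the surface $Y'\times\bP^1$ with
coordinate $v$. The field $M$ contains $K'_{z'}$, so $P(0,T)$ splits into distinct
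linear factors over $M$. As $N\to\infty$, the element $s^Nv$ tends to $0$ in $M$,
and therefore $P(s^Nv,T)$ tends to $P(0,T)$. By Krasner's lemma,
\begin{equation}\label{eqsplit}
P(s^Nv,T)\ \text{ splits over }M\text{ for all large }N.
\end{equation}

Fix an $N$ that works for all $z'\in\Sigma'$. Let $f'\colon X'\to Y'$ be the
$\bP^1$-bundle that has fiber coordinate $u$ over $Y'\setminus\Sigma'$ and fiber
coordinate $v=u/s^N$ near each $z'\in\Sigma'$. We claim that the pull-back of
$\cG$ to the function field of $X'$ is unramified along every fiber $X'_{z'}$ with
$z'$ not above $y$. For $z'\in\Sigma'$, this is (\ref{eqsplit}). For the other
$z'$, the generic point of the fiber maps into $U$, by the definition of $\Sigma$.

\smallskip
{\em Conclusion.} Let $V'\subset Y'$ be the complement of $\Sigma'$ and of the
ramification points of $Y'\to Y$. It contains all the points above $y$. The
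morphism $X'_{V'}=V'\times\bP^1\to X$ is \'etale, so the pull-back of $\cF$ is
perverse. Let $\cF'$ be its intermediate extension to $X'$. It is
$f'$-admissible, because it is so over $V'$.

Let $z'$ be a point not above $y$. By the claim, the pull-back of $\cG$ extends to
a locally constant sheaf $\cG'$ near the generic point of $X'_{z'}$. On a smooth
surface, $\cG'[2]$ is the intermediate extension of its restriction to any dense
open subset \cite[4.3]{BBD}. Hence $\cF'=\cG'[2]$ on a neighborhood of that
generic point. As $f'$ is smooth, this neighborhood contains no characteristic
point, and it omits only finitely many points of $X'_{z'}$. By Lemma \ref{lmiso},
we get $\delta_{z'}(f',\cF')=0$.

At each of the $[K':K]$ points $y'$ above $y$, we have
$\delta_{y'}(f',\cF')=\delta_y(f,\cF)$ by Lemma \ref{lmformal}.1. So Lemma
\ref{lmsum} for $(f',\cF')$ reads $[K':K]\cdot\delta_y(f,\cF)=0$.
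\end{proof}

\subsection{The Radon transform along the fibers}\label{ssRadon}

Let $Y$ be a smooth connected projective curve and let $n\geqq2$. Let $P=\bP^n$,
let $P^\vee$ be its dual, and let $Q=\{(x,H)\mid x\in H\}\subset P\times P^\vee$.
Consider the projections
$$X=Y\times P\ \overset p\longleftarrow\ Y\times Q\
\overset q\longrightarrow\ X^\vee=Y\times P^\vee,$$
which are $\bP^{n-1}$-bundles, and the projections $f\colon X\to Y$ and
$f^\vee\colon X^\vee\to Y$. We have $fp=f^\vee q$. Put $\cR=Rq_*p^*$ and
$\cR^\vee=Rp_*q^*$.

\begin{lm}[{\rm cf.\ \cite{Br}}]\label{lminv}
For every complex $\cF$ on $X$, we have
$$[\cR^\vee\cR\cF]=[\cF]+(n-1)[f^*Rf_*\cF].$$
\end{lm}

\begin{proof}
Let $\mu\colon Y\times(Q\times_{P^\vee}Q)\to X\times_YX$ be the projection. Proper
base change and the projection formula give
$$\cR^\vee\cR\cF=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\cF\otimes R\mu_*\Lambda).$$
The fibers of $\mu$ are linear subspaces of $P^\vee$, of dimension $n-1$ over the
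diagonal and $n-2$ elsewhere. The powers of the hyperplane class of $P^\vee$
identify $R^{2j}\mu_*\Lambda$ with the constant sheaf for $0\leqq j\leqq n-2$, and
with the constant sheaf on the diagonal for $j=n-1$. The other cohomology sheaves
vanish. Each of the first $n-1$ sheaves contributes $[f^*Rf_*\cF]$, and the last
one contributes $[\cF]$.
\end{proof}

For $z\in Y$, let $E_z$ denote the divisor $z\times P^\vee$ of $X^\vee$.

\begin{lm}\label{lmLeg}
Let $\cF$ be $f$-admissible. Then $p^*\cF$ is admissible for $q$ and for
$f^\vee q$, and there are integers $c_z$, almost all zero, such that
\begin{equation}\label{eqcz}
\delta(q,p^*\cF)=\sum_{z\in Y}c_z\,[T^*_{E_z}X^\vee].
\end{equation}
\end{lm}

\begin{proof}
Put $C=SS\cF$ and $B=q_\circ SSp^*\cF\subset q_\circ p^\circ C$. Let
$(\eta,\zeta)\in T^*_yY\oplus T^*_HP^\vee$ be a covector whose pull-back at a
point $(y,x,H)\in Y\times Q$ lies in $p^\circ C$. This means that there is
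$\xi\in T^*_xP$ such that $(\eta,\xi)\in C$ and $(\xi,-\zeta)$ is conormal to $Q$
at $(x,H)$.

A non-zero covector at $x$ determines a hyperplane through $x$, and dually. Thus,
away from the zero sections, the two projections from the conormal bundle of $Q$
to $T^*P$ and to $T^*P^\vee$ are isomorphisms. There are two cases.

(a) If $\zeta=0$, then $\xi=0$, and hence $\eta\in f_\circ C$.

(b) If $\zeta\neq0$, then $(x,\xi)$ and $(H,\zeta)$ determine each other.

The part of $B$ where $\zeta=0$ lies in $f_\circ C\times T^*_{P^\vee}P^\vee$ by
(a). The part where $\zeta\neq0$ embeds in $C$ by (b). Hence
$\dim B\leqq n+1=\dim X^\vee$. Moreover $f^\vee_\circ B\subset f_\circ C$ by (a).
This proves both admissibility assertions.

For a covector with $\zeta\neq0$, the set (\ref{eqZ}) attached to $(q,p^*\cF)$ has
at most one point, by (b). So Corollary \ref{corfin} shows that $\delta(q,p^*\cF)$
is supported on $f_\circ C\times T^*_{P^\vee}P^\vee$. This set lies in the union
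of the zero section and finitely many $T^*_{E_z}X^\vee$. The zero section has
coefficient $0$ by Lemma \ref{lmzero}.
\end{proof}

\begin{pr}\label{prbundle}
Let $n\geqq1$ and let $f\colon X\to Y$ be a $\bP^n$-bundle over a smooth curve.
Then $\delta(f,\cF)=0$ for every $f$-admissible complex $\cF$.
\end{pr}

\begin{proof}
The assertion is local on $Y$, so we may assume that $Y$ is connected and
$X=Y\times\bP^n$. We may then compactify $Y$ and extend $\cF$ by zero. This adds
finitely many fibers, so it preserves admissibility. Thus we may assume that $Y$
is projective.

We argue by induction on $n$. The case $n=1$ is Proposition \ref{prruled}. Let
$n\geqq2$ and use the notation above. We first show that
\begin{equation}\label{eqq}
\delta(q,p^*\cF)=0,
\end{equation}
by restricting (\ref{eqcz}) to a curve crossing $E_z$, for a fixed $z$.

Put $C'=SSp^*\cF$ and $B=q_\circ C'$, so that $\dim C'\leqq2n$ and
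$\dim B\leqq n+1$. Write $C'_w$ and $B_w$ for their fibers over $w\in X^\vee$.
Since $\dim X^\vee=n+1$, there is a closed subset $Z\subsetneq X^\vee$ containing
$E_z$ outside which $B_w\subset\{0\}$ and $\dim C'_w\leqq n-1$. Let $w$ be a
general point of $E_z$. Then $Z=E_z$ near $w$, and since $\dim E_z=n$ we have
$\dim B_w\leqq1$ and $\dim C'_w\leqq n$. In particular, the cone $B_w$ is
contained in a finite union of lines.

Choose a smooth locally closed curve $i\colon\Gamma\to X^\vee$ through $w$,
transversal to $E_z$, whose tangent at $w$ is annihilated by none of these lines.
Shrink $\Gamma$ so that it meets $Z$ only at $w$. Then $i$ is properly
$B$-transversal, and $\dim(\Gamma\times_{X^\vee}C')\leqq n=\dim q^{-1}(\Gamma)$.
By Lemma \ref{lmbc}, the cycle
$$i^!\delta(q,p^*\cF)=(-1)^nc_z[T^*_w\Gamma]$$
is the defect of an admissible complex on the $\bP^{n-1}$-bundle
$q^{-1}(\Gamma)\to\Gamma$. It vanishes by the induction hypothesis. Hence $c_z=0$,
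and (\ref{eqq}) is proved.

Now compute the defect of $p^*\cF$ for $fp=f^\vee q$ in two ways, using
(\ref{eqcomp}). Through $p$, Lemma \ref{lmformal}.4 gives $\delta(p,p^*\cF)=0$ and
$[Rp_*p^*\cF]=n[\cF]$, so the result is $n\cdot\delta(f,\cF)$. Through $q$, the
complex $\cR\cF$ is $f^\vee$-admissible, and by (\ref{eqq}) the result is
$\delta(f^\vee,\cR\cF)$. Therefore
\begin{equation}\label{eqn}
\delta(f^\vee,\cR\cF)=n\cdot\delta(f,\cF).
\end{equation}
The same argument applies to $\cR\cF$, with $P$ and $P^\vee$ exchanged. It shows
that $\cR^\vee\cR\cF$ is $f$-admissible, with defect $n^2\cdot\delta(f,\cF)$. On
the other hand, Lemma \ref{lminv} and Lemma \ref{lmformal}.1 and 4 give
$$\delta(f,\cR^\vee\cR\cF)=\delta(f,\cF)+(n-1)\,\delta(f,f^*Rf_*\cF)=\delta(f,\cF).$$
So $(n^2-1)\cdot\delta(f,\cF)=0$. Since $n\geqq2$ and groups of cycles are
torsion free, $\delta(f,\cF)=0$.
\end{proof}

\subsection{The conductor formula and the push-forward formula}\label{ssmain}

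We return to an arbitrary perfect field $k$.

\begin{thm}[{\rm\cite[Theorem 2.2.3]{Cond}}]\label{thmcond}
Let $f\colon X\to Y$ be a quasi-projective morphism from a smooth scheme to a
smooth curve over $k$, and let $\cF$ be a complex on $X$ whose support is proper
over $Y$. Suppose that $(f,\cF)$ has no characteristic point above some dense open
subset of $Y$. Then, for every closed point $y\in Y$,
\begin{equation}\label{eqcond}
-a_yRf_*\cF=(CC\cF,df)_{T^*X,X_y}.
\end{equation}
\end{thm}

\begin{proof}
By (S1) and (C1), we may assume that $k$ is algebraically closed. The complex
$\cF$ is $f$-admissible, and by (\ref{eqdy}) we must show that
$\delta_y(f,\cF)=0$. We may assume that $Y$ is affine. Then $X$ is
quasi-projective over $k$, so $f$ factors through an immersion
$X\to Y\times\bP^n$ with $n\geqq1$. Apply Lemma \ref{lmformal}.3 and Proposition
\ref{prbundle}.
\end{proof}

For a projective, generically smooth $f$ and $\cF=\Lambda$, the right hand side of
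(\ref{eqcond}) is $(-1)^{\dim X}(T^*_XX,df)_{T^*X,X_y}$. This is the geometric
case of Bloch's formula \cite{Bl} considered in \cite[Corollary 2.2.4]{Cond}.

\begin{thm}[{\rm\cite[Theorem 2.2.5]{Cond}}]\label{thmpush}
Let $Y$ be a smooth projective scheme of dimension $m$ over $k$, and let
$f\colon X\to Y$ be a quasi-projective morphism from a smooth scheme. Let $\cF$ be
a complex on $X$ whose support is proper over $Y$, and suppose that
$\dim f_\circ SS\cF\leqq m$. Then the equality
\begin{equation}\label{eqpush}
CCRf_*\cF=f_!CC\cF
\end{equation}
holds in $Z_m(f_\circ SS\cF)$.
\end{thm}

\begin{proof}
By (S1) and (C1), we may assume that $k$ is algebraically closed and that $Y$ is
connected. We must show that $\delta(f,\cF)=0$. The scheme $X$ is quasi-projective
over $k$, so by Lemma \ref{lmformal}.3 we may assume that $f$ is a projection
$Y\times\bP^n\to Y$.

The zero section has coefficient $0$ in $\delta(f,\cF)$ by Lemma \ref{lmzero}. Let
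$c$ be the coefficient of any other $m$-dimensional component of $f_\circ SS\cF$.
Proposition \ref{prtest} gives a projective morphism $h$ to a smooth curve and an
$h$-admissible complex $\cF'$ with $\delta_0(h,\cF')=e\cdot c$ and $e>0$. The left
hand side vanishes by Theorem \ref{thmcond} and (\ref{eqdy}). Hence $c=0$.
\end{proof}

\end{document}
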